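# A short proof of the Ghosh–Kumaraswamy theorem on ternary forms at primes, with a power saving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Kumaraswamy proved that, for fixed $\alpha>0$ and almost every $\beta\in[1/2,1]$, there are primes of size $N$ with $|p_1^2-\alpha p_2^2-\beta p_3^2|\ll(\log N)^{-A}$. Their proof uses the Vinogradov–Korobov zero-free region, Huxley's theorem on primes in short intervals, and estimates for shifted convolution sums. We give a short proof that uses none of these and yields the stronger bound $N^{-1/7}(\log N)^{12}$. It needs no cancellation in $\sum p^{it}$.

## 1. Introduction

The following is Theorem 1.1 of [GK].

**Theorem A (Ghosh–Kumaraswamy).** *Let $A>0$ and $\alpha>0$. For almost every $\beta\in[1/2,1]$,*
$$
\min_{p_i\sim N,\ p_i\text{ prime}}|p_1^2-\alpha p_2^2-\beta p_3^2|\ll_{A,\alpha,\beta}(\log N)^{-A}.
$$

Here $p_i\sim N$ means that $(p_1,p_2,p_3)/N$ lies in a fixed box in $(0,\infty)^3$. The box must contain real zeros of the form; for instance, $[1,2]^3$ is not admissible when $\alpha\ge4$. We allow any open region containing a real zero.

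**Theorem 1.** *Fix $\alpha>0$ and an open set $\Omega\subset(0,\infty)^3$. For almost every $\beta>0$ such that the cone $x^2=\alpha y^2+\beta z^2$ meets $\Omega$, the following holds. For every sufficiently large $N$ there is a triple of primes $(p_1,p_2,p_3)\in N\Omega$ with*
$$
|p_1^2-\alpha p_2^2-\beta p_3^2|\ll_{\alpha,\beta,\Omega}N^{-1/7}(\log N)^{12}.
$$

Theorem A follows. For example, the box $\Omega=(1,2\sqrt{\alpha+1})\times(1,2)^2$ contains the real zero $\frac32(\sqrt{\alpha+\beta},1,1)$ for every $\beta\in[1/2,1]$.

The complete proof of Theorem 1 is in Section 2. Section 3 is an optional supplement. It uses two further published results to improve the exponent and to treat every degree $k\ge3$, a case left open in [GK]. That paper also contains separate results on shifted powers of integers (its Theorems 1.2 and 1.3), which we neither use nor reprove.

### Earlier work

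For integer variables, Bourgain [B] obtained the bound $N^{-2/5+\varepsilon}$, using a method from [BBRR]. Schindler [S] extended this to higher degree. For prime variables, the only proof I know is that of [GK], whose Proposition 2.1 gives a saving of the shape $\exp(-c(\log N/\log\log N)^{1/3})$.

All these arguments take logarithms and apply Plancherel's theorem in $\log\beta$. For primes, this leads to the mean square of $F(t)G(t)$, where
$$
F(t)=\sum_{p_1,p_2}(p_1^2-\alpha p_2^2)^{it},\qquad G(t)=\sum_{p_3}p_3^{-2it}.
$$
In [GK] the saving comes from a pointwise bound for $G$, and so depends on a wide zero-free region for $\zeta(s)$. A zero-free half-plane, such as the one recently announced in [O], would give a power saving by that route, at the cost of a much deeper input. We claim no improvement on the exponents obtainable from such inputs.

### What is new

We take the saving from $F$ instead. Since $F$ is a bilinear sum, Cauchy–Schwarz removes the primality conditions and leaves an elementary exponential sum. The inequality
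$$
|FG|^2\le |F|\,\bigl(|F|^2+|G|^4\bigr)
$$
then reduces the problem to two elementary mean values. The saving is a power of $|t|$ even at low frequencies, so primes need only be counted in intervals of length $N/(\log N)^{O(1)}$.

| Step | In [GK] | Here |
|---|---|---|
| Cancellation | Vinogradov–Korobov region and contour integration | Cauchy–Schwarz and the second derivative test |
| Main term | Huxley's theorem on primes in short intervals | Classical prime number theorem |
| Mean value | Shifted convolution sums | $\sum_{u\le X}d(u)^2\ll X\log^3X$ |
| Cutoffs | Smooth weights and a lemma from [S] | Indicator functions |

The Fourier framework and the divisor argument in Lemma 3 are Bourgain's [B]. He also uses a pointwise bound for the analogue of $F$ over all integers, but that bound does not allow prime weights. Lemma 2 is a Type II estimate of the classical kind, with a subdivision into blocks as in [HB]. Comparing short and long averages is standard in work on almost all short intervals; see for example [MR].

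### Tools

Besides Plancherel's theorem and the Borel–Cantelli lemma, Section 2 uses three textbook facts.

**(T1) Prime number theorem** [MV, Theorem 6.9]. For every $C>0$, $\pi(x)=\operatorname{li}(x)+O_C(x/\log^Cx)$.

**(T2) Second derivative test** [GrK, Theorem 2.2]. Let $\psi$ be a real $C^2$ function on an interval $I$ of length at most $Y$, where $Y\ge1$. If $0<\kappa\le|\psi''|\le C\kappa$ on $I$, then
$$
\sum_{m\in I}e^{i\psi(m)}\ll_C Y\kappa^{1/2}+\kappa^{-1/2}.
$$

**(T3) Divisor bound.** For $X\ge2$, $\sum_{u\le X}d(u)^2\ll X\log^3X$.

## 2. Proof of Theorem 1

### 2.1. Setup

Suppose that $(x_0,y_0,z_0)\in\Omega$ lies on the cone with parameter $\beta_0>0$. Choose compact intervals $I_1,I_2,I_3,J$, containing $x_0,y_0,z_0,\log\beta_0$ respectively in their interiors, such that
$$
I_1\times I_2\times I_3\subset\Omega,\qquad x^2-\alpha y^2>0\ \text{ on }I_1\times I_2.
$$
After shrinking $I_2$, $I_3$ and $J$, we also have
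$$
\sqrt{\alpha y^2+e^sz^2}\in\operatorname{int}I_1\qquad(y\in I_2,\ z\in I_3,\ s\in J).\tag{1}
$$
Countably many such intervals $e^J$ cover all the relevant $\beta$. It therefore suffices to treat $\beta=e^s$ for almost every $s\in J$. Implied constants may depend on $\alpha$ and on these intervals.

Let $N$ be large and put $L=\log N$. Throughout, $p_i$ ranges over the primes in $NI_i$. This specifies the sums $F$ and $G$ above, and trivially $F\ll N^2$ and $G\ll N$. For $\mathbf p=(p_1,p_2,p_3)$ put
$$
\lambda(\mathbf p)=\log\frac{p_1^2-\alpha p_2^2}{p_3^2},
\qquad\text{so that}\qquad
\sum_{\mathbf p}e^{it\lambda(\mathbf p)}=F(t)G(t).
$$
We shall show that most $s\in J$ are very close to some $\lambda(\mathbf p)$.

### 2.2. Two estimates

**Lemma 2.** *For $t\ne0$ we have $|F(t)|^2\ll N^4\bigl(|t|^{-1/3}+|t|^{1/3}N^{-1}\bigr)$.*

*Proof.* By symmetry and the trivial bound, we may assume $1\le t\le N^3$. Put $H=Nt^{-1/3}\in[1,N]$ and $\phi(x,y)=\log(x^2-\alpha y^2)$. Partition $NI_2$ into $O(N/H)$ intervals $K$ of length at most $H$. Apply Cauchy–Schwarz in the pair $(K,p_1)$, and then let $p_1$ range over all integers $m\in NI_1$:
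$$
\begin{aligned}
|F(t)|^2&\ll\frac{N^2}{H}\sum_K\sum_{m\in NI_1}\Bigl|\sum_{p_2\in K}e^{it\phi(m,p_2)}\Bigr|^2\\
&\le\frac{N^2}{H}\sum_{\substack{n,n'\in NI_2\\|n-n'|\le H}}\Bigl|\sum_{m\in NI_1}e^{it(\phi(m,n)-\phi(m,n'))}\Bigr|.
\end{aligned}
$$
On $NI_1\times NI_2$ we have
$$
-\phi_{xxy}=\frac{4\alpha y(3x^2+\alpha y^2)}{(x^2-\alpha y^2)^3}\asymp N^{-3}.
$$
Hence, if $|n-n'|=h\ge1$, the second derivative in $m$ of the last phase has absolute value $\asymp th/N^3$. Use (T2) for these terms and the trivial bound for $n=n'$. This gives
$$
\begin{aligned}
|F(t)|^2&\ll\frac{N^3}{H}\Bigl(N+\sum_{1\le h\le H}\bigl((th/N)^{1/2}+N^{3/2}(th)^{-1/2}\bigr)\Bigr)\\
&\ll N^2t^{1/3}\bigl(N+N^2t^{-2/3}\bigr).\qquad\square
\end{aligned}
$$

**Lemma 3.** *For $U>0$ we have*
$$
\int_{-U}^{U}\bigl(|F(t)|^2+|G(t)|^4\bigr)\,dt\ll(U+N^2)N^2L^3.
$$

*Proof.* For any finite family of real numbers $\mu_j$,
$$
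\int_{-U}^U\Bigl|\sum_je^{it\mu_j}\Bigr|^2dt\ll U\,\#\{(j,j'):|\mu_j-\mu_{j'}|\le1/U\}.\tag{2}
$$
To see this, insert the nonnegative weight $\bigl(\frac{\sin(t/2U)}{t/2U}\bigr)^2$, integrate over $\mathbb R$, and expand the square. The weight is $\gg1$ on $[-U,U]$, and its Fourier transform is $2\pi U\max(0,1-U|\mu|)$.

We may assume $U\ge N^2$. For the sum $G^2$, the condition in (2) forces $|pq-p'q'|\ll1$, where $p,q,p',q'$ are primes in $NI_3$. Each pair $(p,q)$ allows $O(1)$ pairs $(p',q')$, so the count is $O(N^2)$.

For the sum $F$, the condition forces
$$
|(p_1^2-p_1'^2)-\alpha(p_2^2-p_2'^2)|\le C
$$
for some constant $C$. Let $r(u)$ count the pairs of integers $m,m'\in NI_1\cup NI_2$ with $m^2-m'^2=u$. Then $r(0)\ll N$, and $r$ is supported on $|u|\ll N^2$. Factorising $m^2-m'^2$ gives $r(u)\le d(|u|)$ for $u\ne0$.

In the inequality $|u-\alpha v|\le C$, each of the integers $u,v$ determines the other up to $O(1)$ choices. By (T3), the count is therefore at most
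$$
\sum_{|u-\alpha v|\le C}r(u)r(v)\le\sum_{|u-\alpha v|\le C}\bigl(r(u)^2+r(v)^2\bigr)\ll\sum_ur(u)^2\ll N^2L^3.\qquad\square
$$

Now define
$$
W(U)=N^{-6}\int_{U\le|t|\le2U}|F(t)G(t)|^2\,dt.
$$
Since $|FG|^2\le|F|(|F|^2+|G|^4)$, the two lemmas give
$$
W(U)\ll L^3\bigl(U^{-1/6}+U^{1/6}N^{-1/2}\bigr)\bigl(1+UN^{-2}\bigr).
$$
The right side is $O(L^3U^{-1/12})$ for $1\le U\le N^2$, and $O(L^3U^{7/6}N^{-5/2})$ for $U\ge N^2$. For $U\le1$ we trivially have $W(U)\ll1$. Thus, for all $U>0$,
$$
W(U)\ll L^3\bigl(U^{-1/12}+U^{7/6}N^{-5/2}\bigr).\tag{3}
$$

### 2.3. Comparing two scales

Put
$$
D_X(s)=X\cdot\#\{\mathbf p:|\lambda(\mathbf p)-s|\le1/X\},\qquad R=L^{156},\qquad T=N^{15/7}L^{-12}.
$$
At the coarse scale $1/R$, we claim that
$$
D_R(s)\gg N^3L^{-3}\qquad\text{uniformly for }s\in J.\tag{4}
$$
Indeed, fix $p_2,p_3$ and let $x=\sqrt{\alpha p_2^2+e^sp_3^2}$, so that $\lambda(x,p_2,p_3)=s$. By (1) and compactness, $x$ lies in $NI_1$ at distance $\gg N$ from its endpoints. The derivative of $\lambda$ in its first variable is $O(1/N)$. So, for a small constant $c>0$, every prime $p_1\in(x,x+cN/R]$ gives a triple counted by $D_R(s)$. By (T1) there are $\gg N/(RL)$ such primes, and there are $\gg N^2/L^2$ pairs $(p_2,p_3)$. This proves (4).

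Let $E_N=\{s\in J:D_T(s)=0\}$. By (4), its measure satisfies
$$
|E_N|\ll N^{-6}L^6\int_{\mathbb R}|D_R(s)-D_T(s)|^2\,ds.
$$
With $\sigma(u)=(\sin u)/u$, we have
$$
\int_{\mathbb R}D_X(s)e^{ist}\,ds=2\sigma(t/X)F(t)G(t).
$$
Since $R\le T$, we also have $|\sigma(t/R)-\sigma(t/T)|\ll\min(|t|/R,\,1,\,T/|t|)$. Plancherel's theorem now gives
$$
|E_N|\ll L^6\sum_{U=2^j,\ j\in\mathbb Z}\min\Bigl(\frac{U^2}{R^2},\,1,\,\frac{T^2}{U^2}\Bigr)W(U).\tag{5}
$$
Insert (3) and sum the geometric series:
$$
|E_N|\ll L^9\bigl(R^{-1/12}+T^{7/6}N^{-5/2}\bigr)=L^9\bigl(L^{-13}+L^{-14}\bigr)\ll L^{-4}.
$$

### 2.4. Conclusion

If $s\in J\setminus E_N$, then some prime triple $\mathbf p\in N(I_1\times I_2\times I_3)$ satisfies
$$
|p_1^2-\alpha p_2^2-e^sp_3^2|=p_3^2\,|e^{\lambda(\mathbf p)}-e^s|\ll N^2/T=N^{-1/7}(\log N)^{12}.
$$
Take $N_j=e^{\sqrt j}$. Then $|E_{N_j}|\ll j^{-2}$, so by the Borel–Cantelli lemma almost every $s\in J$ lies in only finitely many $E_{N_j}$.

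Fix such an $s$. Given a large $N$, choose $j$ with $N_j\le N<N_{j+1}$, and take the triple obtained at $N_j$. We have $N_j/N\to1$, and $I_1\times I_2\times I_3$ is a compact subset of the open set $\Omega$. Hence this triple lies in $N\Omega$ once $N$ is large, and it satisfies the required bound. This proves Theorem 1, and with it Theorem A. $\blacksquare$

**Remark.** Primality was used only in (4) and in the count for $G^2$, where (T3) serves equally well. So the primes may be replaced by any set $S\subset\mathbb N$ with the following property: there is a $C$ such that, for every fixed $b>0$ and all large $x$,
$$
\#\bigl(S\cap(x,x+y]\bigr)\gg_b y(\log x)^{-C}\qquad\text{whenever }x(\log x)^{-b}\le y\le x.
$$
Only the powers of $\log N$ change. The corresponding remark in [GK] also assumes cancellation in $\sum_{n\in S}n^{it}$, which is not needed here.

## 3. Supplement: every degree, and a better exponent

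Ghosh and Kumaraswamy note that extending their proof to degree $k\ge3$ would require sharp bounds for shifted convolutions of sums of two $k$-th powers. Our argument saves a power of $N$ at high frequencies, so bounds that lose a factor $N^\varepsilon$ are enough.

**Theorem 4.** *Fix an integer $k\ge2$, real numbers $\alpha,\varepsilon>0$, and an open set $\Omega\subset(0,\infty)^3$. For almost every $\beta>0$ such that the surface $x^k=\alpha y^k+\beta z^k$ meets $\Omega$, and for every sufficiently large $N$, there is a triple of primes in $N\Omega$ with*
$$
|p_1^k-\alpha p_2^k-\beta p_3^k|\ll_{k,\alpha,\beta,\Omega,\varepsilon} N^{k-9/4+\varepsilon}.
$$

We use the following two results. In both, $M\ge2$ is an integer and $\eta>0$ is arbitrary.

**(RS)** (Robert–Sargos [RS, Theorem 2].) For $\Delta>0$, the number of integer quadruples with $M<m_i\le2M$ and $|m_1^k+m_2^k-m_3^k-m_4^k|\le\Delta M^k$ is $O_{k,\eta}\bigl(M^\eta(M^2+\Delta M^4)\bigr)$.

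**(H)** (Huxley's large values theorem [H]; see also [B, Lemma 1].) Let $S(t)=\sum_{M<n\le2M}a_nn^{it}$ with $|a_n|\le1$. For $X>M$ and $V>0$,
$$
\operatorname{meas}\{|t|\le X:|S(t)|>V\}\ll_\eta X^\eta\bigl(M^2V^{-2}+XM^4V^{-6}\bigr).
$$

The idea of applying (H) to $G^2$ is taken from [B, §4].

*Proof.* We may assume $\varepsilon<1/4$. Put $\eta=\varepsilon/6$ and $T=N^{9/4-\varepsilon}$, and keep $R=L^{156}$. Replace squares by $k$-th powers in Section 2.1, so that
$$
F(t)=\sum_{p_1,p_2}(p_1^k-\alpha p_2^k)^{it},\qquad G(t)=\sum_{p_3}p_3^{-ikt}.
$$
Choose each $I_i$ so short that the ratio of its endpoints is less than $\sqrt2$. The proofs of (4) and (5) are unchanged.

The proof of Lemma 2 is also unchanged, since for $\phi=\log(x^k-\alpha y^k)$ we have
$$
-\phi_{xxy}=\frac{k^2\alpha x^{k-2}y^{k-1}\bigl((k+1)x^k+(k-1)\alpha y^k\bigr)}{(x^k-\alpha y^k)^3}\asymp N^{-3}.
$$

For $i=1,2$, let $r_i(u)$ count the pairs of integers $m,m'\in NI_i$ with $\lfloor(m^k-m'^k)/N^{k-2}\rfloor=u$. By (RS) with $\Delta\asymp N^{-2}$, we have $\sum_ur_i(u)^2\ll N^{2+\eta}$. For $U\ge N^2$, the count in (2) for $F$ is at most $\sum_{|u-\alpha v|\le C}r_1(u)r_2(v)$ for some constant $C$. As in Lemma 3, it follows that
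$$
\int_{-U}^U|F(t)|^2\,dt\ll(U+N^2)N^{2+\eta}\qquad(U>0).\tag{6}
$$
We now estimate the sum in (5) in three ranges.

*Range $U\le N$.* By (2), $\int_{-2N}^{2N}|G|^2\,dt\ll N^2$. Lemma 2 then gives $W(U)\ll U^{-1/3}$. These terms contribute $O(R^{-1/3})$.

*Range $N<U\le N^3$.* We can write $G(t)^2=2S(-kt)$, with $S$ as in (H) and $M\asymp N^2$. For $V\ge N^{7/4}$, (H) gives
$$
\operatorname{meas}\{|t|\le2N^3:|G(t)|^2>V\}\ll N^\eta\bigl(N^4V^{-2}+N^{11}V^{-6}\bigr)\ll N^{4+\eta}V^{-2}.
$$
Summing over dyadic $V$, we find that the integral of $|G|^2$ over the set $\{|t|\le2N^3:|G(t)|^2>N^{7/4}\}$ is $O(N^{9/4+\eta})$. On this set we bound $F$ by Lemma 2. Off this set we use $|G|^2\le N^{7/4}$ and (6). The result is
$$
W(U)\ll N^\eta\Bigl(N^{-1/12}+(UN^{-9/4})^{1/3}+UN^{-9/4}\Bigr).
$$
These terms contribute $\ll N^\eta(LN^{-1/12}+N^{-\varepsilon/3})\ll N^{-\varepsilon/6}$.

*Range $U>N^3$.* By (6) and $G\ll N$, we have $W(U)\ll UN^{-2+\eta}$. These terms contribute $\ll T^2N^{-5+\eta}\ll N^{-1/2}$.

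Altogether $|E_N|\ll L^6(R^{-1/3}+N^{-\varepsilon/6})\ll L^{-4}$. The argument of Section 2.4 now gives the bound $N^k/T=N^{k-9/4+\varepsilon}$. $\blacksquare$
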